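# Nested Quantum Walks with Vertex Labels: Faster Triangle Finding and Graph Collision

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a quantum algorithm that finds a triangle in an $n$-vertex graph with $n^{5/4-1/104+o(1)}=O(n^{1.2404})$ queries to the adjacency matrix. The nested quantum walk of Jeffery, Kothari and Magniez uses $\tilde O(n^{9/7})$ queries, and the best previous bound known to us is $\tilde O(n^{5/4-1/7328})$.

Our walk stores a short label for each of many vertices. A recursive decomposition uses the labels to sort the vertex triples into $n^{o(1)}$ classes, each of which admits a cheap inner walk. The same decomposition lowers the bound for graph collision from $\tilde O(n^{11/17})$ to $n^{9/14+o(1)}$.

## 1 Introduction

### 1.1 Background

Magniez, Santha and Szegedy [MSS07] found triangles with $\tilde O(n^{13/10})$ queries, using an $O(n^{2/3})$ subroutine for graph collision. Learning graphs lowered the exponent to $35/27$ [Bel12a] and then to $9/7$ [LMS13]. Jeffery, Kothari and Magniez [JKM13] obtained both exponents by nesting the walks of [MNRS11] so that the inner setup is paid only once. Le Gall [LG14] reached $5/4$ with a combinatorial argument, and Carette, Laurière and Magniez [CLM20] removed the logarithmic factors.

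Both $2/3$ and $5/4$ were beaten in 2026. Cornelissen, Gilani, Kintali, Le Gall, Patro and Zhou [CGK+26] solved graph collision with $\tilde O(n^{11/17})$ queries. Building on that work, Cornelissen, Gilani, Le Gall, Patro and Zhou [CGL+26] found triangles with $\tilde O(n^{5/4-1/7328})$ queries. They also mention an online record of further improvements and concurrent work of Magniez. We have seen neither, so our comparisons are with the bounds proved in the cited papers. The best lower bound for triangle finding is $\Omega(n^{13/12})$ [CGZ26].

### 1.2 Search with labelled vertices

Let the graph have parts $U,V,W$, let $Q$ be the target complexity, and put $s=n^3/Q^2$. Suppose that each vertex has a *label*, a few entries of its row, which costs $\ell_U$, $\ell_V$ or $\ell_W$ queries according to its part. Three nested walks can store the labels of $Q/\ell_U$, $Q/\ell_V$ and $Q/\ell_W$ vertices. The innermost update is affordable when
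$$\ell_U\ell_V\ell_W^2\le Q^2/s .$$
Labels of cost $s$ suffice to finish the search, and this gives $Q=n^{5/4}$. To do better, we must manage with a cheaper label in at least one part.

### 1.3 Our contribution

**Theorem 1.1.** *Triangle finding has bounded-error quantum query complexity at most $n^{129/104}\,2^{O(\sqrt{\log n})}$.*

**Theorem 1.2.** *Graph collision on any $n$-vertex graph has bounded-error quantum query complexity at most $n^{9/14}\,2^{O(\sqrt{\log n})}$.*

We follow the plan of [CGK+26]: remove dense rectangles, estimate the numbers of marked neighbours through a surrogate marked set, and split the vertices by their estimates. That plan was first applied to triangles in [CGL+26], which also separates vertices of large marked degree. We also use Le Gall's sampling filter, Belovs's edge sparsification [Bel12a], and the shared setup of [JKM13].

The improvement comes from three further ideas.

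1. **Estimation in the unknown graph.** We estimate neighbour counts in the input graph itself. A known supergraph, as used in [CGL+26], has spurious collisions. An inner walk on true edges makes our estimates usable.
2. **Choosing the cheap part late.** Exceptional edges form sparser classes, whose labels are cheaper to load. We recurse on those classes and choose the part with the cheap label separately for each.
3. **Fewer rectangles.** We remove only enough rectangles to make the estimation accurate at most vertices. A sample identifies the other vertices, and we recurse on them. This is also what improves graph collision.

## 2 Preliminaries

### 2.1 Model and notation

Only queries are counted. We take $n$ large and omit rounding. By making three copies of the vertex set, we may assume that the input $G$ has parts $U,V,W$ of size $n$. Finding reduces to detection by repeatedly halving the parts.

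It suffices to distinguish triangle-free graphs from graphs with exactly one triangle. To see this, keep each vertex of $U$ with probability $2^{-i}$, for a random $0\le i\le \log n+1$, and isolate the others. If there is a triangle, then with probability $\Omega(1/\log n)$ exactly one triangle vertex of $U$ survives. Do the same for $V$ and then $W$, and use polylogarithmically many amplified runs.

We identify sets with their indicator functions. The symbol $\mathbb E$ denotes an average over uniform $u\in U$, $v\in V$, $w\in W$, or over the variables in its subscript. Put
$$\Gamma=2^{\sqrt{\log n}},\qquad L=C_0\log n,$$
where $C_0$ is a large constant. We write $f\lesssim f'$ if $f\le\Gamma^{C}f'$ for an absolute constant $C$, and $f\approx f'$ if this holds in both directions.

Let $f$ take values in $[0,1]$ and have mean $\mu$. Let $\hat\mu$ be its mean on $k$ independent samples. The Chernoff and Bernstein inequalities give the following.

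* **(S1)** For $j\ge1$, both $\hat\mu\le2\mu+jL/k$ and $\mu\le2\hat\mu+jL/k$ hold, except with probability $n^{-10j}$. We take $j=1$ unless stated otherwise.
* **(S2)** The *test at level $t$* uses $k\ge L/t$ samples and passes if $\hat\mu\ge t/2$. Except with probability $n^{-10}$, it passes if $\mu\ge t$ and fails if $\mu<t/4$.
* **(S3)** If instead $f$ takes values in $[0,B]$, then $|\hat\mu-\mu|\le\sqrt{L\,\mathbb E[f^2]/k}+LB/k$, except with probability $n^{-10}$.

Apart from one explicit union bound, we use these facts at most $n^4$ times. We may therefore assume that all the conclusions hold together.

### 2.2 Review of nested walks in adversary form

We express walks as solutions of the dual adversary bound, because costs then average exactly. The two lemmas below are known [Bel12b, CLM20, CGP26, CGL+26]. We prove the forms we need.

Suppose that vectors $\psi_{x,e},\phi_{y,e}$ satisfy $\sum_{e:x_e\ne y_e}\langle\psi_{x,e},\phi_{y,e}\rangle=1$ for every negative input $x$ and positive input $y$ of a partial Boolean function. Then its bounded-error quantum query complexity is
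$$O\Big(\big(\max_x\textstyle\sum_e\|\psi_{x,e}\|^2\cdot\max_y\sum_e\|\phi_{y,e}\|^2\big)^{1/2}\Big)$$
by [Rei11, LMR+11].

A *database* is a function $D$ of the input. An *update* from $D$ to $D'$ is a system of vectors with $\sum_e\|\phi_{y,e}\|^2\le1$ and
$$\sum_{e:x_e\ne y_e}\langle\psi_{x,e},\phi_{y,e}\rangle=[D(x)=D(y)]-[D'(x)=D'(y)].$$
Its *weight* on $x$ is $\sum_e\|\psi_{x,e}\|^2$, which plays the role of a squared query cost. By taking direct sums and rescaling, $q$ consecutive updates combine into one whose weight is $q$ times the sum of their weights.

**Lemma 2.1 (sparse loading).** *Suppose that $D(x)$ determines a list of $k\le\mathrm{poly}(n)$ positions, of which $k_1$ hold a one. Their values can be appended to $D$ with weight $O(k(1+k_1)\log n)$.*

*Proof.* Let $H=\sum_{j\le k}1/j$. For a position $e$ preceded in the list by $j-1$ ones, put $\omega_0=2k$ and $\omega_1=2jH$. Use the vectors $\sqrt{\omega_{1-x_e}}\,|1-x_e\rangle$ and $|y_e\rangle/\sqrt{\omega_{y_e}}$. Tensor each with a basis vector recording $D$ and the preceding values on its own input.

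Only the first disagreement between inputs with equal databases contributes, and it contributes 1. The zeros of $y$ add at most $1/2$ to the squared norm, as do its ones. The weight is at most $2k(1+k_1)H+2kk_1$. ∎

An *address* names a database. A *transition* leads from one address to another and carries an update.

**Lemma 2.2 (composition).** *Suppose that each positive input $y$ has a random path of $q$ transitions. The path starts at a constant database and ends at one that distinguishes $y$ from every negative input. Suppose that its $i$th transition equals $e$ with probability at most $\mu_i(e)$, where $\mu_i$ does not depend on $y$. Then the query complexity is*
$$O\Big(\big(q\max_x\textstyle\sum_{i,e}\mu_i(e)\,\mathrm{weight}_e(x)\big)^{1/2}\Big).$$

*Proof.* Let $p_{y,i}(e)$ be the probability in the statement. Scale the two vector systems of $e$ by $\sqrt{\mu_i(e)}$ and $p_{y,i}(e)/\sqrt{\mu_i(e)}$, and take the direct sum over $i,e$. The inner products telescope to 1 along each path. The squared norm for $y$ is at most $\sum_{i,e}p_{y,i}(e)^2/\mu_i(e)\le q$. ∎

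## 3 Nested quantum walks with labels

### 3.1 Warming up

Suppose that the labels of the triangle vertices $u,v,w$ are stored among many others. Three edges remain to be loaded, and there are two useful orders.

We can hide $uv$ among $s$ stored entries at $v$, then load $vw$, and then $uw$. This is affordable if the labels rule out all but about $Q^2$ of the paths $u$–$v$–$w$.

Alternatively, we can hide $vw$ among entries at $w$, then load $uw$, and then $uv$. Le Gall's filter pays for the last edge. Storing $s$ entries at $w$ is too expensive in general. It becomes affordable when those entries are sparse, and fewer entries suffice when the candidate pairs $(u,v)$ lie in small rectangles.

This section makes both methods precise. Section 4 shows that together they handle every triple.

### 3.2 Framework

Fix
$$\lambda=n^{3/52},\qquad s=\lambda^{9},\qquad Q=\lambda^{43/2}=n^{129/104},\qquad\text{so that } n^3=sQ^2.$$
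Budgets $\ell_U,\ell_V,\ell_W\in[s/\lambda,s]$ are *admissible* if
$$\ell_U\ell_V\ell_W^2=Q^2/s=s^4/\lambda^2.$$
Put $r_U=Q/\ell_U$, and define $r_V,r_W$ likewise. These numbers lie in $[s\lambda^{7/2},s\lambda^{9/2}]$ and satisfy $r_Ur_V=s\ell_W^2$.

**Samples.** The algorithm begins by drawing $\lesssim1$ lists of random vertices, each of length $\lesssim s\lambda^2$. Those designated *thin* have length $\lesssim s\lambda$. The *common data* consists of all entries of $G$ between a thin sample and any sample. It has $\lesssim s^2\lambda^3<Q$ entries. A fixed triangle avoids all samples with probability $1-o(1)$.

**Labels.** A label is a sequence of $\lesssim1$ tables. A set of pairs or triples is *visible* if a fixed rule determines membership from the common data and the identities and labels of the vertices involved.

A *table* for $U$ is specified by a thin sample $Z$ from another part and a set $P$ of pairs that is visible from earlier tables. For the vertex $u$, it holds $G(u,z)$ for all $z\in Z$ with $(u,z)\in P$. Tables for $V$ and $W$ are defined in the same way. The common data determines the labels of all sampled vertices.

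Each entry of $Z$ will be uniform and independent of $P$. If $\mathbb E[PG]\le p$, then by Lemma 2.1 the table has expected weight $\lesssim|Z|+|Z|^2p$ for an average vertex. We say that it *fits* the budget $\ell$ if $|Z|\sqrt p\lesssim\ell$. Since $|Z|\lesssim\lambda^{10}\le\ell^2$, a label whose tables fit $\ell$ has expected average weight $\lesssim\ell^2$.

**Cells.** A *cell* consists of a visible set $K\subseteq U\times V\times W$ and visible sets $P_{UW},P_{VW},P_{UV}$ containing its projections. Write
$$a=P_{UW}G,\qquad b=P_{VW}G,\qquad g=P_{UV}G$$
for its three edge classes. We use $\alpha,\beta,\gamma$ for upper bounds on $\mathbb Ea,\mathbb Eb,\mathbb Eg$, and call them the *densities*. To *split off* a visible set $E\subseteq U\times W$ is to move the triples with $(u,w)\in E$ to a new cell, in which $P_{UW}$ is replaced by $P_{UW}\cap E$.

**Convention on bounds.** The rules defining cells apply to every input. Numerical bounds are asserted only for a fixed triangle-free input, with probability $1-o(1)$ over the samples. We bound $\lesssim1$ costs only in expectation. Markov's inequality makes these bounds hold simultaneously, at the price of one further factor $\Gamma^{O(1)}$.

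A cell is *solved* if, for each choice of samples, an algorithm with $\lesssim Q$ queries distinguishes between the following inputs:

* triangle-free inputs on which the asserted bounds hold;
* inputs whose unique triangle lies in $K$ and avoids the samples.

### 3.3 Filtering and trimming

The following two operations apply under any permutation of the parts. The first is Le Gall's filter [LG14], restricted to edge classes.

**Lemma 3.1 (filtering).** *Using tables of $a$ and $b$ on a sample of $x$ vertices of $W$, we can shrink $K$ so that $\mathbb E_w[Kab]\le L/x$ for all $u,v$. A unique triangle that avoids the sample is retained.*

*Proof.* Discard $(u,v,w)$ if $a(u,z)b(v,z)=1$ for some sampled $z$. The bound follows from (S1). If a triangle $(u,v,w)$ were discarded, then $(u,v,z)$ would be a second triangle. ∎

**Lemma 3.2 (trimming).** *Let $f$ be one of $K$, $Kb$, $Kg$, and suppose that $\mathbb E[af]\le\mu$. We can split off a cell in which $\alpha$ is replaced by $\alpha/\Gamma$, so that afterwards $\mathbb E_vf\le4\Gamma\mu/\alpha$ for all $u,w$. This uses a sample of $\lceil\alpha/\mu\rceil$ vertices of $V$. It needs a table of $b$ for $W$ if $f=Kb$, and a table of $g$ for $U$ if $f=Kg$.*

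*Proof.* Test $\mathbb E_vf$ at level $4\Gamma\mu/\alpha$, and split off the set $E$ of pairs that pass. On $E$ we have $\mathbb E_vf\ge\Gamma\mu/\alpha$, so $\mathbb E[aE]\le\alpha/\Gamma$. ∎

### 3.4 Two ways to search a cell

An *$(N,\xi,t)$-cover* of a cell consists of visible sets $X_i\subseteq U\times W$ and $Y_i\subseteq V\times W$ for $1\le i\le N$. On every input, each triple of $K$ must have $(u,w)\in X_i$ and $(v,w)\in Y_i$ for some $i$. We also require
$$\sum_i\mathbb EX_i\lesssim\xi,\qquad \mathbb E_vY_i\lesssim t\ \text{ for all }i,w,\qquad\sum_i\mathbb E[Y_ib]\lesssim Nt\beta.$$
For each $w$, the cover is thus a family of $N$ rectangles in $U\times V$.

**Theorem 3.3.** *Suppose that the labels fit admissible budgets. A cell is solved in either of the following cases.*

**(a)** *We have $s\sqrt\gamma\lesssim\min(\ell_U,\ell_V)$, and either $\mathbb E[Kgb]\lesssim1/s$ or $\mathbb E[Kga]\lesssim1/s$.*

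**(b)** *We have $s\sqrt\alpha\lesssim\ell_U$ and $s\sqrt\beta\lesssim\ell_V$, and there is an $(N,\xi,t)$-cover with*
$$s\xi\lesssim r_V,\qquad sNt\lesssim r_U,\qquad N/\beta+N\beta(s\xi t)^2\lesssim\ell_W^2.\tag{1}$$

*Proof.* An address contains sets $A\subseteq U$, $B\subseteq V$, $C\subseteq W$, one further set, and possibly some *exposed* indices. Its database contains the common data and the labels of $A\cup B\cup C$. In the reference distribution, vertices belong to these three sets independently, with probabilities $r_U/n$, $r_V/n$ and $r_W/n$.

The path for a triangle $(u,v,w)$ begins by drawing all the sets from the reference distribution and loading their database. To *insert* an element is to add it to a set and load the new data. The new address does not record which element was added.

If a set has inclusion probability $\pi$, then inserting a fixed element multiplies the probability of each outcome containing it by $1/\pi$. We take $\mu_i$ in Lemma 2.2 to be the reference probability times these factors for all earlier insertions. The weight of a stage is then the product of those factors and the expected sum of the update weights over the possible choices of the elements involved. An element inserted earlier ranges only over its set. We show that every stage has weight $\lesssim Q^2$.

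**Outer walks.** The setup has weight $\lesssim Q^2+r_U^2\ell_U^2+r_V^2\ell_V^2+r_W^2\ell_W^2\lesssim Q^2$. We then insert $u$, $v$ and $w$, in that order. Up to $\lesssim$, the weights are
$$n\ell_U^2,\qquad \frac{n^2\ell_V^2}{r_U},\qquad\frac{n^3\ell_W^2}{r_Ur_V}=Q^2.$$
The first two are at most $\lambda^{41}<Q^2$. All later stages carry the factor $\Pi=n^3/(r_Ur_Vr_W)$.

**Inner walk for (a).** By symmetry, assume that $\mathbb E[Kgb]\lesssim1/s$. The further set is $F\subseteq U\times V$, with inclusion probability $\pi=s/\min(r_U,r_V)$. From the setup onward, the database also holds $g$ on $F\cap(A\times B)$.

Inserting an average $u$ therefore has extra weight $\lesssim(1+\pi r_V)(1+\pi r_V\gamma)$. This is $\lesssim\ell_U^2$, since $\pi r_V=s\max(1,\ell_U/\ell_V)$. The analogous bound holds for $v$, and the setup can load these entries one vertex at a time. So the outer weights are unchanged. Three stages follow.

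1. Insert $(u,v)$ into $F$. The weight is $\lesssim\Pi r_Ur_V=n^3/r_W\le Q^2$.
2. Expose $v,w$ and load $b(v,w)$. The weight is $\lesssim\Pi r_Vr_W/\pi\le n^3/s=Q^2$.
3. Expose $u$, and load $G(u,w)$ if the database shows $Kgb=1$ at $(u,v,w)$. Only pairs $(u,v)\in F$ occur, so the weight is $\lesssim n^3\,\mathbb E[Kgb]\lesssim Q^2$.

**Inner walk for (b).** First apply Lemma 3.1 with $x=s$. Its tables fit the budgets, and it gives $\mathbb E[Kab]\lesssim1/s$.

The further set is $J\subseteq V$, with inclusion probability $\pi=\min(1,s\xi/r_V)\approx s\xi/r_V$. Put $\rho=s\xi t$, and let $i$ be the first index covering the triangle. Four stages follow.

1. Expose $w,i$ and load $b(v',w)$ for all $v'\in B\cap J$ with $(v',w)\in Y_i$. The expected list length is $\lesssim\rho$. The expected number of ones, averaged over $w,i$, is $\lesssim\rho\beta$. As elements are included independently, the weight is
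$$\lesssim\Pi r_WN(1+\rho)(1+\rho\beta)\lesssim\Pi r_W(N/\beta+N\beta\rho^2)\lesssim Q^2.$$
2. Insert $v$ into $J$. The weight is $\lesssim\Pi r_WNtr_V=n^3Nt/r_U\lesssim Q^2$.
3. Expose $u$, and load $a(u,w)$ if $(u,w)\in X_i$. The weight is $\lesssim\Pi r_Wr_U\xi/\pi\lesssim n^3/s$.
4. Expose $v\in B\cap J$. Load $G(u,v)$ if $i$ is the first index covering $(u,v,w)$ and the database shows $Kab=1$ there. The weight is $\lesssim n^3\,\mathbb E[Kab]\lesssim Q^2$.

In both cases the final database exhibits the triangle, so Lemma 2.2 applies. ∎

## 4 Multi-level refinement

### 4.1 One level of refinement

Define
$$m(u,w)=\mathbb E_v[Kgb].$$
On a triangle-free input, $a(u,w)=1$ implies $m(u,w)=0$. We aim to make $m$ small enough for Theorem 3.3(a).

Throughout this subsection the cell satisfies
$$\mathbb EP_{VW}\le\nu\le1,\qquad\beta\le\min(\alpha,\nu),\qquad\mathbb E[m^2]\le M^2\le1,\qquad m\le\bar m.$$
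Put
$$\theta=\frac{\alpha}{\Gamma^8},\qquad h=\frac{\Gamma^2M^2}{\beta},\qquad k=\frac{\ell_W}{\sqrt\beta},\qquad c=\frac{k\theta^2h}{\Gamma}\approx\frac{\ell_WM^2\alpha^2}{\beta^{3/2}},\qquad N_*=\frac{\Gamma}{\theta M},$$
$$n_2=k+\Gamma N_*,\qquad n_1=\frac Lc+\Gamma^3\beta n_2\Big(\frac1\alpha+\frac{\bar m^2}{M^2}\Big).$$
We assume $\beta k\ge L$ and $n_2\le n$. Both hold with polynomial slack in our applications.

For $v,z\in V$, define two codegrees:
$$\chi(v,z,w)=\mathbb E_u[K(u,v,w)K(u,z,w)],\qquad\chi'(v,z,w)=\mathbb E_u[K(u,v,w)K(u,z,w)g(u,z)].$$
They always refer to the current $K$, and can only decrease when $K$ shrinks. Note that $\chi'\le\chi$ and that $\chi$ is symmetric in $v,z$. We use the codegree thresholds
$$c(N)=\frac c4\min\Big(\frac1\theta,\ \max\Big(1,\frac{NM\nu}{\beta}\Big)\Big).$$

**Lemma 4.1 (extraction).** *Suppose that $\mathbb E_uK\le\tau$ for all $v,w$. Without adding tables, we can remove at most $\sqrt{\log n}$ visible subsets from $K$ with the following properties.*

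*Each removed subset has an $(N,\xi,t)$-cover with $N\lesssim N_*$, $\xi=N\nu\tau$ and $t=\tau/(Nc(N))$. Every remaining triple $(u,v,w)$ satisfies*
$$\Pr_z\big[K(u,z,w)=1,\ \chi(v,z,w)\ge c(N)\big]\le1/N\qquad\text{for all }0<N\le N_*.\tag{2}$$

*Proof.* Let $I\le\sqrt{\log n}$ be least with $\Gamma^I\ge N_*$, and put $c_i=4^{i-I}c(\Gamma^{i-1})$ for $0\le i\le I$. Then $c_i\ge4c_{i-1}$. Since $4^I\le\Gamma^2$, we also have $c_i\approx c(L\Gamma^i)$.

We ensure that after round $i$ every remaining triple satisfies
$$\Pr_z\big[K(u,z,w)=1,\ \chi(v,z,w)\ge c_i\big]\le\Gamma^{-i}.\tag{3}$$
This is trivial for $i=0$, and is preserved when $K$ shrinks. It implies (2) for $\Gamma^{i-1}\le N\le\Gamma^i$. For $N\le1$, (2) is trivial.

In round $i$, draw $N=L\Gamma^i$ vertices $z_1,\dots,z_N$ of $V$ and a sample of $L/c_i$ vertices of $U$. Let $X_j=\{(u,w):K(u,z_j,w)=1\}$. Let $Y_j$ contain the pairs $(v,w)$ for which $\chi(v,z_j,w)$ passes the test at level $c_i$. These sets are visible. Remove the triples they cover.

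If a triple violates (3) at the start of the round, then with high probability some $z_j$ lies in the event in (3), and the triple is removed. This proves (3).

It remains to bound the cover. Since $\mathbb EK\le\nu\tau$, the expectation of $\sum_j\mathbb EX_j$ is at most $N\nu\tau$. At the start of the round, (3) for $i-1$ gives, for every $v,w$,
$$\Pr_z[\chi\ge c_i/4]\le\frac4{c_i}\,\mathbb E_u\Big[K(u,v,w)\Pr_z[K(u,z,w)=1,\ \chi\ge c_i/4]\Big]\le\frac{4\tau}{c_i\Gamma^{i-1}}\lesssim t.$$
By the symmetry of $\chi$, this bounds $\mathbb E_vY_j$. It also shows that each pair $(v,w)$ lies in $\lesssim Nt$ of the sets $Y_j$ in expectation. Hence $\sum_j\mathbb E[Y_jb]\lesssim Nt\beta$. ∎

Next we estimate $m$ from a short table for $w$. The use of a surrogate marked set comes from [CGK+26]. We choose the surrogate by a rule similar to the Dantzig selector [CT07], and extend its guarantee to unsampled vertices by an Occam argument [BEHW87].

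**Lemma 4.2 (estimation).** *Suppose that the following hold for all $v,w$, all powers of two $y\in[1,1/\theta]$, and, in (6), all $u$ with $(u,v,w)\in K$:*
$$\mathbb E_u[Kg]\le h/M,\tag{4}$$
$$\Pr_z\big[b(z,w)=1,\ \chi'(v,z,w)\ge yc\big]\le h/(y^2c),\tag{5}$$
$$\Pr_z\big[K(u,z,w)=1,\ \chi'(v,z,w)\ge c/\theta\big]\le1/N_*.\tag{6}$$
*Then there is a visible set $E\subseteq U\times W$ with*
$$\mathbb E[aE]\le\alpha/\Gamma,\qquad\mathbb E[m^2(1-E)]\le M^2/\Gamma^2.$$
*It uses a table of $b$ for $W$ of length $k$, and a table of $g$ for $U$ of length $\lesssim1/M$.*

*Proof.* Draw $n_1$ vertices of $U$, and let $\langle\cdot,\cdot\rangle$ be the inner product given by averaging over them. Draw also a list $V_1=(v_1,\dots,v_{n_2})$ from $V$. For fixed $w$ and $S\subseteq[n_2]$, write
$$H_v(u)=K(u,v,w)g(u,v),\qquad m_S=\frac1{n_2}\sum_{i\in S}H_{v_i},\qquad f_i(S)=\langle H_{v_i},m_S\rangle.$$
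The label of $w$ and the common data determine every $\langle H_{v_i},H_{v_j}\rangle$. Let $S^*=\{i:b(v_i,w)=1\}$, which is unknown, and put $t_0=M/\Gamma^2$.

**Properties of the samples.** By (S1) and the choices of $n_1,n_2$, we have the following.

* $\langle H_v,H_z\rangle\le2\chi'(v,z,w)+c$ and $\langle H_v,1\rangle\le3h/M$.
* Bounds (5) and (6) hold, with an extra factor 3, for $z$ uniform in $V_1$. Here we use $L/n_2\le\Gamma/k=\theta^2h/c$ and $L/n_2\le1/N_*$.
* Pointwise, $m\le2m_{S^*}+t_0$ and $m_{S^*}\le2m+t_0$.
* $\mathbb E_w|S^*|\le3\beta n_2$ and $\mathbb E_w\|m_{S^*}\|^2=O(M^2)$. For the latter, apply (S1) to $u\mapsto\mathbb E_w[m^2]/\bar m^2$.

**Choosing the surrogate.** Draw a list $Z$ of $k$ independent uniform entries of $V_1$, and store $b$ on $Z$ in the label of $w$. Put
$$\kappa_i(z)=\min\big(\langle H_{v_i},H_z\rangle,\ 4c/\theta\big),\qquad e_i=\frac1k\sum_{z\in Z}b(z,w)\kappa_i(z).$$
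Call $S$ *feasible* if $|e_i-f_i(S)|\le\theta(f_i(S)+h)$ for every $i$. We claim that $S^*$ is feasible.

Without the truncation, $e_i$ would have mean $f_i(S^*)$. Truncation affects only vertices $z$ with $\chi'(v_i,z,w)\ge c/\theta$. Expanding the inner product and using (6) on $V_1$, the bias is at most
$$\langle H_{v_i},1\rangle\cdot3/N_*\le9\theta h/\Gamma.$$
For the second moment, separate the range $\kappa_i<4c$ from the ranges $4yc\le\kappa_i<8yc$. Bound (5) on $V_1$ gives
$$\mathbb E_{z\in V_1}[b\kappa_i^2]\le4cf_i(S^*)+\sum_y(8yc)^2\frac{3h}{y^2c}=O\big(Lc\,(f_i(S^*)+h)\big).$$
Since $c/k=\theta^2h/\Gamma$, (S3) bounds the deviation of $e_i$ from its mean by $O(L/\sqrt\Gamma)\,\theta(f_i(S^*)+h)$. This proves the claim.

Let $\hat S$ be the first feasible set of minimum size, or $\emptyset$ if there is none. It is determined by the label of $w$ and the common data. By the claim, $|\hat S|\le|S^*|$.

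**Accuracy on the sample.** Let $\Delta=\|m_{\hat S}-m_{S^*}\|$. Both sets are feasible, so
$$\begin{aligned}\Delta^2&=\frac1{n_2}\sum_i\big(\hat S(i)-S^*(i)\big)\big(f_i(\hat S)-f_i(S^*)\big)\\&\le\frac\theta{n_2}\sum_i\big(\hat S(i)+S^*(i)\big)\big(f_i(\hat S)+f_i(S^*)+2h\big)\\&\le\theta\big(\|m_{\hat S}+m_{S^*}\|^2+4h|S^*|/n_2\big).\end{aligned}$$
Use $\|m_{\hat S}+m_{S^*}\|^2\le2\Delta^2+8\|m_{S^*}\|^2$, rearrange, and average over $w$. This gives
$$\mathbb E_w\Delta^2=O\big(\theta(M^2+h\beta)\big)=O(\theta\Gamma^2M^2).$$

**Accuracy on all of $U$.** Fix $B\in\{t_0^2,\bar m^2\}$ and condition on $V_1$. For every $w$ and $S$, apply (S1) with $j=|S|+1$ to the function $\min(B,(m_S-m_{S^*})^2)/B$ on $U$. There are at most $n^{|S|}$ sets of each size, so a union bound covers all of them, including $\hat S$. Writing $\delta(u,w)=m_{\hat S}(u)-m_{S^*}(u)$, we obtain
$$\mathbb E\min(B,\delta^2)=O\big(\theta\Gamma^2M^2+BL\beta n_2/n_1\big).\tag{7}$$

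**The set $E$.** Draw $L/t_0$ fresh indices from $[n_2]$, and store $g$ on the corresponding vertices in the label of $u$. Use them to test $m_{\hat S}(u)$ at level $t_0$. Let $E$ be the set of pairs $(u,w)$ that pass. It is visible.

If $a(u,w)=1$, then $m_{S^*}(u)=0$. If also $(u,w)\in E$, then $\delta\ge t_0/4$. Hence (7) with $B=t_0^2$ gives
$$\mathbb E[aE]=O(\theta\Gamma^6+L\alpha/\Gamma^3)\le\alpha/\Gamma.$$
Outside $E$ we have $m_{\hat S}<t_0$, so $m\le2|\delta|+3t_0$. Together with $m\le\bar m$, this gives $m^2\le8\min(\bar m^2,\delta^2)+18t_0^2$. Hence (7) with $B=\bar m^2$ gives
$$\mathbb E[m^2(1-E)]=O(LM^2/\Gamma^3)\le M^2/\Gamma^2.\qquad∎$$

**Proposition 4.3 (refinement).** *The cell can be partitioned into four children and at most $\sqrt{\log n}$ covered cells. In the four children, respectively, $\beta$, $\nu$, $\alpha$ and $M$ are divided by $\Gamma$.*

*After the first child is split off, $\mathbb E_u[Kg]\lesssim M/\beta$ for all $v,w$. If $\tau$ bounds $\mathbb E_uK$ at that point, then all the covers satisfy*
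$$\xi\lesssim\frac{\tau}{\alpha M},\qquad Nt\lesssim\frac\tau c,\qquad\frac N\beta\lesssim\frac1{\alpha\beta M},\qquad N\beta(s\xi t)^2\lesssim\frac{s^2\tau^4\beta^4}{\ell_W^2M^5\alpha^3}.\tag{8}$$
*The samples from $U$ have length $\lesssim n_1$, and those from $V$ have length $\lesssim n_2$. The new tables for $W$ fit $\ell_W$. Those for $U$ and $V$ are tables of $g$ of length $\lesssim1/M$.*

*Proof.* **Step 1.** Since $\mathbb E[bKg]=\mathbb Em\le M$, we can apply Lemma 3.2 to the pairs $(v,w)$ with $f=Kg$. This splits off the first child and leaves $\mathbb E_u[Kg]\le4\Gamma M/\beta$, which implies (4).

**Step 2.** Apply Lemma 4.1. Taking $N=N_*$ in (2) gives (6).

**Step 3.** Draw $L/c$ vertices of $U$ and $k$ vertices of $V$. Store $b$ on the latter in the labels of $W$. For each $y$, let $R_y(v,z,w)$ indicate that $\chi'(v,z,w)$ passes the test at level $yc$ on the first sample. When $z$ is sampled, the labels of $v,w$ and the common data determine $R_y$. This is because $\chi'$ involves $g(u,z)$ but not $g(u,v)$.

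Call $(v,w)$ *bad* if, for some $y$, the mean $\mathbb E_z[b(z,w)R_y]$ passes the test at level $h/(y^2c)$. The second sample is long enough for this test, since $h/(y^2c)\ge\Gamma/k$. Pairs that are not bad satisfy (5). A bad pair satisfies, for some $y$,
$$\mathbb E_z\big[b(z,w)\,\chi'\cdot[\chi'\ge yc/4]\big]\ge h/(16y).$$

We bound the average of the left side over $v,w$. Take $N=y\beta/(\nu M)\le N_*$, for which $c(N)=yc/4$. Expanding $\chi'$ and applying (2) to the triple $(u,z,w)$ shows that the average is at most
$$\mathbb E_{u,z,w}\Big[K(u,z,w)g(u,z)b(z,w)\Pr_v[K(u,v,w)=1,\ \chi\ge yc/4]\Big]\le M\cdot\frac{\nu M}{y\beta}.$$
By Markov's inequality, each $y$ makes at most a $16\nu/\Gamma^2$ fraction of all pairs bad. So the bad pairs have measure at most $\nu/\Gamma$. Split them off as the second child. Now (5) holds for all pairs.

**Step 4.** Apply Lemma 4.2. Splitting off $E$ gives the third child, and what remains is the fourth.

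The first three bounds in (8) follow from $N\lesssim1/(\alpha M)$ and $c(N)\ge c/4$. For the last one,
$$N\beta(s\xi t)^2=s^2\tau^4\beta\cdot\frac{N\nu^2}{c(N)^2}.$$
If $c(N)=c/(4\theta)$, the final fraction is $\lesssim\theta/(Mc^2)$. Otherwise $c(N)^2\ge c^2NM\nu/(16\beta)$, and the fraction is $\lesssim\beta/(Mc^2)$. In both cases it is $\lesssim\alpha/(Mc^2)$. Substituting the value of $c$ completes the proof. ∎

### 4.2 Application to triangle finding

*Proof of Theorem 1.1.* We build a tree of cells. Its shape and numerical parameters do not depend on the input. Each cell uses only the tables created on its own path from the root. The root contains all triples and has all three densities equal to 1.

**Phase I: choosing the cheap part.** Suppose first that two densities are at most $1/\lambda$. Name the part shared by those two classes $W$, use the bounds $\alpha=\beta=1/\lambda$, and take all budgets equal to $s/\sqrt\lambda$. These budgets are admissible, and we check below that the labels fit them. The trivial cover, with $N=\xi=t=1$, satisfies (1). So Theorem 3.3(b) solves the cell.

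Otherwise, name the parts so that $\alpha\ge\beta\ge\gamma$. Then $\beta>1/\lambda$. Put
$$\ell=\frac{s}{\lambda(\alpha\beta)^{1/4}}\in\Big[\frac s\lambda,\frac s{\sqrt\lambda}\Big],\qquad x=\frac{\ell}{\sqrt\alpha}\le s.$$
Apply Lemma 3.1 in all three directions, with samples of length $x$. Then trim five times, as follows.

| Pairs trimmed | $f$ | Bound used | Pointwise bound obtained |
|---|---|---|---|
| $(u,w)$ | $Kb$ | $\mathbb E[Kab]\lesssim1/x$ | $\mathbb E_v[Kb]\lesssim1/(x\alpha)$ |
| $(v,w)$ | $Ka$ | $\mathbb E[Kab]\lesssim1/x$ | $\mathbb E_u[Ka]\lesssim1/(x\beta)$ |
| $(u,w)$ | $K$ | $\mathbb E[Ka]\lesssim1/(x\beta)$ | $\mathbb E_vK\lesssim1/(x\alpha\beta)$ |
| $(v,w)$ | $K$ | $\mathbb E[Kb]\lesssim1/(x\alpha)$ | $\mathbb E_uK\lesssim1/(x\alpha\beta)$ |
| $(u,w)$ | $Kg$ | $\mathbb E[Kga]\lesssim1/x$ | $\mathbb E_v[Kg]\lesssim1/(x\alpha)$ |

Each of the five cells split off has one density divided by $\Gamma$, and starts Phase I again. The remaining cell enters Phase II.

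All new tables have length $\lesssim x$ and density at most $\alpha$, so they fit $\ell$. Along a path, the product of the two largest densities cannot increase, so $\ell$ cannot decrease. Hence all tables created so far fit the current $\ell$, and in particular fit $s/\sqrt\lambda$.

**Phase II: refining with fixed budgets.** Let $\alpha_0\ge\beta_0>1/\lambda$ be the values of $\alpha,\beta$ on entry. Fix the admissible budgets
$$\ell_U=s\sqrt{\alpha_0},\qquad\ell_V=s\sqrt{\beta_0},\qquad\ell_W=\ell.$$
The first two are at least $\ell$ and at least $s\sqrt\gamma$. Every descendant inherits the following bounds from Phase I:
$$\mathbb E_uK,\ \mathbb E_vK\le\tau,\qquad\text{where }\ \tau\approx\frac1{\ell\sqrt{\alpha_0}\,\beta_0}\le\frac{\lambda^2}s,\tag{9}$$
$$\mathbb E_v[Kgb],\ \mathbb E_u[Kga]\le\bar m=\frac Lx\lesssim\frac\lambda s,\qquad\mathbb E_v[Kg]\lesssim\frac1{\ell\sqrt{\alpha_0}}\le\frac\lambda s.\tag{10}$$

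We maintain $\beta,\nu,M$ as in Section 4.1, together with their mirror images $\alpha,\nu',M'$ under the exchange of $U$ and $V$. Initially $\nu=\nu'=M=M'=1$. If $\nu$ falls below $\beta$, we lower $\beta$ to $\nu$, and likewise for $\nu'$ and $\alpha$.

We stop at a cell if
$$M\le1/s,\qquad M'\le1/s,\qquad\alpha\le1/\lambda,\qquad\text{or}\qquad\beta\le1/\lambda^2.$$
In each case $\mathbb E[Kgb]$ or $\mathbb E[Kga]$ is $\lesssim1/s$. The third case uses (10), and the fourth uses (9). So Theorem 3.3(a) solves the cell.

Otherwise we apply Proposition 4.3, exchanging $U$ and $V$ for this step if necessary so that $\alpha\ge\beta$. Its four children continue in Phase II. With this naming,
$$\alpha\ge1/\lambda,\qquad1/\lambda^2\le\beta\le\beta_0,\qquad M\ge1/s.$$

**Samples and labels.** These bounds give
$$k\le s\sqrt\lambda,\qquad n_2\lesssim s\lambda,\qquad\beta n_2\lesssim s,\qquad\frac1c\lesssim\frac{s^2}{\ell\sqrt\alpha}\le s\lambda^{3/2},\qquad n_1\lesssim s\lambda^2.$$
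All samples therefore have permitted lengths. The samples from $V$ and all samples carrying tables are thin. So the common data contains every entry between samples that Section 4.1 uses. The new tables for $U$ and $V$ fit their budgets, since $\sqrt\gamma/M\le s\sqrt\gamma$.

**Covered cells.** Densities only decrease, so $s\sqrt\alpha\le\ell_U$ and $s\sqrt\beta\le\ell_V$. We verify (1) from (8) and (9). First,
$$s\xi\lesssim s\lambda^3,\qquad sNt\lesssim s\lambda^{7/2},\qquad N/\beta\lesssim s\lambda^3\le\ell^2.$$
These bounds suffice because $r_U,r_V\ge s\lambda^{7/2}$. For the last term of (1), use $\beta\le\min(\alpha,\beta_0)$ and $\ell^8=s^8/(\lambda^8\alpha_0^2\beta_0^2)$:
$$\frac{N\beta(s\xi t)^2}{\ell^2}\lesssim\frac{s^7\tau^4\beta_0}{\ell^4}\approx\frac{s^7}{\ell^8\alpha_0^2\beta_0^3}=\frac{\lambda^8}{s\beta_0}\le\frac{\lambda^9}{s}=1.\tag{11}$$
So Theorem 3.3(b) solves every covered cell.

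**The complete algorithm.** Each recursive step divides one of a constant number of parameters by $\Gamma$. All these parameters stay in $[1/n,1]$, so the depth is $O(\sqrt{\log n})$. Each node has $O(1)$ recursive children and at most $\sqrt{\log n}$ other children. The tree therefore has $\Gamma^{O(1)}$ nodes, samples and tables, as assumed in Section 3.2.

The implicit constants do not accumulate with depth. The recursive parameters are divided by exactly $\Gamma$, and (9) and (10) are derived afresh on each entry to Phase II.

Draw the samples, run the algorithm of every leaf with error at most $1/n$, and accept if any leaf accepts. A triangle-free input satisfies all the bounds with probability $1-o(1)$, and is then rejected by every leaf. A unique triangle avoids the samples with probability $1-o(1)$. It then survives all filters and lies in some leaf, which accepts. The total number of queries is $\Gamma^{O(1)}Q=n^{129/104}2^{O(\sqrt{\log n})}$. ∎

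## 5 Notes on the exponent

Inequality (11) asks for $s\ge\lambda^9$. Together with $Q^2=s^5/\lambda^2$ and $n^3=sQ^2$, it determines the exponent $129/104$. It is tight for cells whose second largest density is near $1/\lambda$. There the rectangles are charged for all candidate pairs, although few of those pairs may be edges. We have no reason to think that the exponent is optimal.

Our bounds concern queries only. In particular, we do not give a time-efficient way to compute the surrogate sets.

## Appendix A. Graph collision

In graph collision the graph is known, and queries reveal which vertices are marked. The task is to decide whether some edge has two marked endpoints.

*Proof of Theorem 1.2.* Let $U,V$ be two copies of the vertex set, joined according to the known graph. Let $W=\{w\}$, where $w$ is adjacent to the marked vertices. The root cell consists of the triples $(u,v,w)$ for which $uv$ is an edge. Thus $Kg=K$ in every cell. Put
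$$\ell_W=\ell=n^{9/14},\qquad s=n^2/\ell^2=n^{5/7}.$$

We use only Proposition 4.3, with $\bar m=1$. Its common data and its tables for $U,V$ are known without queries, so the length limits of Section 3.2 are not needed. The label of $w$ has weight $\lesssim\ell^2$. No filter is applied, so the collision need not be unique.

After loading the label of $w$, we can search a cell in two ways.

* Expose $v$ and load $b(v,w)$. Then expose $u$, and load $a(u,w)$ if $Kb=1$. The weight is $\lesssim n+n^2\,\mathbb E[Kb]$, which is $\lesssim\ell^2$ when $M\le1/s$.
* Given a cover, run inner stages 1–3 of Theorem 3.3(b) with $A=U$ and $B=V$. The factor $\Pi r_W$ becomes 1. The weight is $\lesssim\ell^2$ whenever (1) holds with $r_U=r_V=n$.

Start with the six parameters of Phase II all equal to 1. Stop when $M$ or $M'$ is at most $1/s$, and use the first method. Stop also when $\alpha$ or $\beta$ is at most $n^{-1/7}$, and use the second method with the trivial cover. This is valid because $s^2n^{-1/7}=\ell^2$.

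Otherwise apply Proposition 4.3, oriented so that $\alpha\ge\beta$. Here $n_2\lesssim n^{6/7}$. Since $Kg=K$, we may take $\tau\approx M/\beta$. Using $\alpha\ge\beta\ge n^{-1/7}$ and $M\ge1/s$ in (8), we obtain
$$s\xi,\ \frac N\beta\lesssim\frac s{\alpha\beta}\le n,\qquad sNt\lesssim\frac{s^2}{\ell\alpha^{3/2}}\le n,\qquad N\beta(s\xi t)^2\lesssim\frac{s^3}{\ell^2\alpha^3}\le\ell^2.$$
So the second method handles every covered cell. As in Section 4.2, the tree has $\Gamma^{O(1)}$ leaves, and they partition the edges. Searching all of them takes $n^{9/14}2^{O(\sqrt{\log n})}$ queries. ∎
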